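\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{hyp*}{Assumptions}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\na}{\nabla}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\CP}{C_{\mathrm P}}

\title{Sharp log-Sobolev constants and uniform entropy decay for chains of particles driven at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study chains of $N$ overdamped particles with strongly convex interactions and noise at the endpoints only. The log-Sobolev constant of the invariant measure is shown to be exactly of order $N$. The previous bound, of order $N^2$, had been stated to be optimal. For scalar particles we prove that the harmonic chain has the largest constant, for every $N$. If moreover the second and third derivatives of the potentials are bounded, the entropy decays on the optimal time scale $N^2$ with a prefactor independent of $N$, instead of $N^{cN^2}$. The anharmonicity is never assumed to be small. The decay rests on a propagation of smallness inequality for the discrete heat equation with rough space-time coefficients.
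\end{abstract}

\section{Introduction and overview}

Let $W_1,\dots,W_N$ be smooth even potentials on $\R^d$ with $\na^2W_i\geq\lambda>0$, and set $W_0=W_{N+1}=0$. Consider the chain
\begin{equation}\label{EqChain}
\dd X_i=\big(\na W_{i+1}(X_{i+1}-X_i)-\na W_i(X_i-X_{i-1})\big)\dd t+\sigma_i\,\dd B_i,\qquad 0\leq i\leq N,
\end{equation}
where the $B_i$'s are independent Brownian motions and $\sigma_i=0$ for $0<i<N$. It becomes ergodic when $X_0$ is held at the origin (the \emph{fixed problem}), or when it is seen from its center of mass (the \emph{centered problem}). Its semigroup $(P_t)_{t\geq0}$ is degenerate and non-reversible, and its invariant measure $\mu$ is in general not explicit. Let $\CP$ and $\CLS$ be the best constants in the Poincar\'e and log-Sobolev inequalities
\[\Var_\mu f\leq \CP\int|\na f|^2\dd\mu,\qquad\qquad \Ent_\mu f\leq\frac{\CLS}2\int\frac{|\na f|^2}f\dd\mu .\]

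Monmarch\'e \cite{Monmarche} studied this process as a simplified model of the heat conduction chains of \cite{EPR}, for which the question of such inequalities is raised in \cite[\S9.2]{Villani}. By a generalized $\Gamma$ calculus he obtained $\CLS\leq CN^2$, and he stated that this order is optimal. For bounded Hessians he also gave the estimate
\begin{equation}\label{EqOld}
\Ent_\mu(P_tf)\leq c\,N^{c'N^2}e^{-c''t/N^2}\,\Ent_\mu f
\end{equation}
(see \cite[Section 4.3]{Monmarche}), which is informative only after a time of order $N^4\ln N$.

We know of no later improvement for this model. For Ornstein-Uhlenbeck processes, the other main example of \cite{Monmarche}, the $L^2$ decay is now known exactly \cite{ASS}. Log-Sobolev inequalities for other non-equilibrium steady states are proved in \cite{MW}. The closest works are those of Menegaki \cite{Menegaki} and Lu \cite{Lu} on pinned chains with inertia. Lu obtains a dimension-free log-Sobolev inequality and entropy decay on the time scale $N^3$ of that model. Both works are perturbative: in \cite{Lu} the Hessian of the anharmonic part has to be $O(N^{-3})$.

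\bigskip

Our goal is to find the true dependence on $N$ for \eqref{EqChain}, with no smallness condition. We prove three results, for both problems.

First, in any dimension $d$ and for all the potentials allowed in \cite{Monmarche},
\[cN\ \leq\ \CP\ \leq\ \CLS\ \leq\ \frac{\sigma_0^2+\sigma_N^2}{2\lambda}\,N\]
(Theorem \ref{ThmOrder}). So the order $N^2$ is not optimal. It is the right order for the harmonic chain when every particle receives noise, but not when only the endpoints do. The upper bound is a case of a result on general graphs (Theorem \ref{ThmGraph}), in which an effective resistance replaces the inverse spectral gap.

Second, for $d=1$ we find the best constant. For every $N$, $\CLS$ is at most its value for the harmonic chain $W_i(r)=\lambda r^2/2$, which is the norm of an explicit matrix (Theorem \ref{ThmHarmonic}).

Third, for $d=1$ and bounded $W_i''$ and $W_i'''$,
\[\Ent_\mu(P_tf)\leq Ce^{-2\rho t}\,\Ent_\mu f,\]
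where $\rho\asymp N^{-2}$ is the spectral gap of the harmonic chain and $C$ does not depend on $N$ (Theorem \ref{ThmDecay}). The entropy thus relaxes in a time of order $N^2$, and this is optimal for every such potential. Note that \eqref{EqOld} was stated for all $d$ and without a bound on the third derivatives. Our last two results use the maximum principle, and we do not know whether they hold for $d\geq2$.

\bigskip

The third result is the hardest. Along a trajectory, the linearization of \eqref{EqChain} is a discrete heat equation whose coefficients are rough in space and time. We need to control it from one endpoint, uniformly in $N$. Such controllability is known for constant coefficients on the lattice \cite{LZ}. In the continuum it is known for measurable time-independent coefficients \cite{AE}, and for bounded space-time potentials with a constant leading coefficient (see \cite{Zhu} and its references). We have not found a result covering a rough leading coefficient which depends on time. Theorem \ref{ThmSmall} provides the estimate we need, by counting sign changes.

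Section \ref{SectionFlow} reduces the log-Sobolev inequality to a bound on the linearized flow. Section \ref{SectionHeat}, which can be read independently, deals with the heat equation. The particle systems are treated in Section \ref{SectionGraph}.

\subsubsection*{General notations and conventions}

We write $x\cdot y$ and $|x|$ for the Euclidean product and norm, $|A|$ for the operator norm, and $\|x\|_1$, $\|x\|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms. Let $\A$ be the set of bounded $\mathcal C^1$ functions with bounded gradient, and $\A_+$ the set of those with a positive infimum. The constants $\CP$ and $\CLS$ refer to test functions in $\A$ and $\A_+$ respectively, and $\CP\leq\CLS$ by linearization. We set $\Ent_\nu f=\nu(f\ln f)-\nu f\ln\nu f$. The relative entropy of two laws is denoted by $\KL(\nu|\mu)$ and their quadratic Wasserstein distance by $\mathcal W_2$. The constants $c,C>0$ may change from line to line, and they never depend on the length of the chain.

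\section{The linearized flow}\label{SectionFlow}

Let $\HH$ be a Euclidean space, and let $U$ be a smooth function on $\HH$ with $\na^2U\geq K$, where $K$ is a symmetric operator with smallest eigenvalue $\rho>0$. Let $B$ be a finite-dimensional Brownian motion and $\sigma$ a linear map with values in $\HH$. Consider
\begin{equation}\label{EqSDE}
\dd X=-\na U(X)\dd t+\sigma\,\dd B .
\end{equation}
For any continuous path $B$, this is an ordinary differential equation for $X-\sigma B$. By convexity $\frac{\dd}{\dd t}|X-\sigma B|\leq|\na U(\sigma B)|$, so there is no explosion, and $X(t)$ depends smoothly on $X(0)$ and $B$.

Let $J_{s,t}$ be the resolvent of $y'=-\na^2U(X(t))y$. Then $|J_{s,t}|\leq e^{-\rho(t-s)}$ and $\na P_tf(x)=\E_x[J_{0,t}^T\na f(X(t))]$. Hence $P_t$ preserves $\A$ and $\A_+$, and we recover the contractions of \cite{Monmarche},
\begin{equation}\label{EqContract}
\frac{|\na P_tf|^2}{P_tf}\leq e^{-2\rho t}P_t\Big(\frac{|\na f|^2}f\Big),\qquad \mathcal W_2(\nu P_t,\nu'P_t)\leq e^{-\rho t}\mathcal W_2(\nu,\nu').
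\end{equation}
By It\^o's formula, second moments stay bounded. So there is a unique invariant law $\mu$, it has a finite second moment, and $\delta_xP_t\to\mu$ for all $x$.

For $\phi\in\HH$, the function $v(s)=J_{t-s,t}^T\phi$ solves
\begin{equation}\label{EqAdjoint}
v'(s)=-H(s)v(s),\qquad v(0)=\phi,
\end{equation}
with $H(s)=\na^2U(X(t-s))$. By Duhamel's formula, the derivative of $\phi\cdot X(t)$ with respect to $B$ in the direction $\int_0^{\cdot}h$ is
\begin{equation}\label{EqDuhamel}
\int_0^th(t-s)\cdot\sigma^Tv(s)\,\dd s .
\end{equation}

Deducing log-Sobolev inequalities from the Gaussian one is classical, see \cite{CHL}. The following form of the argument is the one used by Lu \cite{Lu}.

\begin{lem}\label{LemCriterion}
Suppose that $\int_0^t|\sigma^Tv|^2\dd s\leq\theta|\phi|^2$ for all $t>0$ and all solutions of \eqref{EqAdjoint} in which $H$ is the Hessian of $U$ along a continuous path. Then $\CLS\leq\theta$.
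\end{lem}
\begin{proof}
Fix $X(0)$ and $t$, and replace $B$ by its piecewise linear interpolation on a regular grid of $[0,t]$. Then $X(t)$ is a function of the normalized increments of $B$, which form a standard Gaussian vector. By \eqref{EqDuhamel} and the Cauchy-Schwarz inequality, this function is $\sqrt\theta$-Lipschitz. By Gross's inequality \cite{Gross}, the law of $X(t)$ has a log-Sobolev constant at most $\theta$. For $f\in\A_+$ the inequality only involves bounded continuous functions, so it passes to weak limits. Let the mesh go to $0$, and then $t$ to infinity.
\end{proof}

\section{General results on the discrete heat equation}\label{SectionHeat}

Let $n\geq1$ and let $a_1,\dots,a_n$ be continuous functions of time with values in $[\lambda,\Lambda]$. We consider the real solutions of
\begin{equation}\label{EqHeat}
v_i'=a_{i+1}(t)(v_{i+1}-v_i)-a_i(t)(v_i-v_{i-1}),\qquad 0\leq i\leq n,
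\end{equation}
where the first term is absent for $i=n$ and the second for $i=0$. In this section all constants depend only on $\lambda$ and $\Lambda$.

\begin{thm}\label{ThmSmall}
There is $C>0$ such that, for all $n\geq1$, all $T=\tau n^2$ with $\tau\in(0,1]$, and all solutions of \eqref{EqHeat},
\[\|v(T)\|_\infty^2\ \leq\ e^{C/\tau^5}\,\|v(0)\|_\infty\max_{T/2\leq t\leq T}|v_0(t)| .\]
\end{thm}

By symmetry, $v_0$ may be replaced by $v_n$. The idea is that a solution has few sign changes of significant amplitude. Their number is then constant on many ranges of times and amplitudes, and on these ranges the solution spreads towards the boundary like a positive one.

\subsection{Heat kernel estimates}

We use the discrete Nash-Aronson estimates.

\begin{thm}[Propositions B.3, B.4 and B.6 of \cite{GOS}]\label{ThmGOS}
Let $p(s,i;t,j)$ be the transition kernel of the walk on $\Z$ which crosses each edge $\{i-1,i\}$, in either direction, at rate $a_i(t)\in[\lambda,\Lambda]$. There are $c,C>0$ and $\alpha\in(0,1]$ such that, with $r=\max(1,\sqrt{t-s})$,
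\begin{equation}\label{EqAronson}
p(s,i;t,j)\leq\frac Cr e^{-|i-j|/(Cr)},\qquad\text{and}\qquad p(s,i;t,j)\geq\frac cr\quad\text{if }|i-j|\leq\sqrt{t-s}.
\end{equation}
Moreover, the bounded solutions of \eqref{EqHeat} on $\Z$ satisfy, for $0<s<t$,
\begin{equation}\label{EqNash}
|v_i(t)-v_i(s)|\leq C\Big(\frac{t-s}s\Big)^\alpha\|v(0)\|_\infty .
\end{equation}
\end{thm}

Extend the segment $\{0,\dots,n\}$ to $\Z$ by repeated reflections about $-\frac12$ and $n+\frac12$, and give the rate $\lambda$ to the edges which contain a center of reflection. A solution on the segment extends to a solution on $\Z$, and the walk on the segment is the folding of the walk on $\Z$. So \eqref{EqNash} and the lower bound in \eqref{EqAronson} hold on the segment. Summing the upper bound over the reflected sites shows that the kernel of the segment is at most $C/\sqrt{t-s}$ for $t-s\leq n^2$. As this kernel is doubly stochastic,
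\begin{equation}\label{EqSmoothing}
\|v(t)\|_\infty\leq Ct^{-1/2}\|v(0)\|_1,\qquad \|v(t)\|_\infty\leq Ct^{-1/4}|v(0)|,\qquad 0<t\leq n^2 .
\end{equation}

\subsection{Sign changes}

Fix $T=\tau n^2$ and a solution with $\|v(0)\|_\infty=1$. Reverse time by setting $w(t,i)=v_i(T-t)$. Then $|w|\leq1$, and $w(t,Y_t)$ is a martingale when $Y$ is the walk on the segment with rates $a_i(T-t)$.

For $\eta\geq0$, an \emph{$\eta$-ridge} from $(t,i)$ is a right-continuous nearest neighbour path $\gamma$ on $[t,T]$, with finitely many jumps and $\gamma(t)=i$, along which either $w>\eta$ throughout or $w<-\eta$ throughout. Ridges have two elementary properties.
\begin{enumerate}[(i)]
\item If $|w(t,i)|>\eta$, the walk from $(t,i)$ is an $\eta$-ridge with probability at least $|w(t,i)|-\eta>0$. Indeed, when $w(t,i)>\eta$, it suffices to stop the martingale as soon as it is at most $\eta$.
\item Two ridges of opposite signs keep their strict order. They cannot meet, and by continuity of $w$ in time they cannot exchange their positions across an edge.
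\end{enumerate}

Let $Z(t,\eta)$ be the largest length of a sequence of sites $i_1<\dots<i_k$ at which $|w(t,\cdot)|>\eta$ and the signs of $w(t,\cdot)$ alternate. It is non-increasing in $\eta$. By (i) and (ii) it is non-decreasing in $t$, which is a form of Sturm's theorem. The next bound uses non-colliding walks, in the spirit of \cite{KM}.

\begin{lem}\label{LemCount}
For $t\leq T/2$ and $\eta\in(0,1)$, we have $Z(t,\eta)\leq C\sqrt{(1+\ln(1/\eta))/\tau}$.
\end{lem}
\begin{proof}
Let $l=\lfloor Z(t,\eta)/2\rfloor$. We may assume $l\geq2$. Start independent walks from $2l$ alternating sites where $|w(t,\cdot)|>\eta$. With probability at least $\eta^{2l}$ they are all $0$-ridges, and then they stay strictly ordered until time $T$.

Group them into $l$ consecutive pairs, and let $L=\lfloor2n/l\rfloor$, so that $1\leq L\leq n$. Whenever the walks are ordered, at least $l/2$ pairs have a gap at most $L$. Such a pair lies in an interval of $L+1$ sites. After a time $L^2$, each of its two walks is at any given site of this interval with probability at least $c/L$. So the pair has lost its strict order with probability at least $c^2/2$, independently of the other pairs. The interval $[t,T]$ contains $\lfloor\tau l^2/8\rfloor$ consecutive periods of length $L^2$. By the Markov property,
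\[\eta^{2l}\leq(1-c^2/2)^{\frac l2\lfloor\tau l^2/8\rfloor},\]
which gives the bound.
\end{proof}

When $Z(t,\eta)\geq1$, let $\xi(t,\eta)$ be the smallest site $i$ with $|w(t,i)|>\eta$. It is non-decreasing in $\eta$. For $s>0$ set
\[D=\max\big(1,\lfloor\sqrt s/2\rfloor\big)\geq\sqrt s/4,\qquad\beta=c_0\min(1,s).\]

\begin{lem}\label{LemFront}
Let $c_0$ be small enough. If $\eta>0$, $[t-s,t+s]\subset[0,T]$ and $Z(t+s,\beta\eta)=Z(t-s,\eta)\geq1$, then
\[\xi(t-s,\beta\eta)\leq\big(\xi(t,\eta)-D\big)_+ .\]
\end{lem}
\begin{proof}
Let $k=Z(t-s,\eta)$. By monotonicity, $Z=k$ on $[t-s,t+s]\times[\beta\eta,\eta]$. Choose $\eta$-ridges $\gamma_1<\dots<\gamma_k$ of alternating signs starting at time $t-s$. Changing $w$ to $-w$ if necessary, we assume that $\gamma_1$ is positive. Then
\begin{equation}\label{EqLeft}
w(r,i)\geq-\beta\eta\qquad\text{for }r\in[t-s,t+s]\text{ and }i\leq\gamma_1(r),
\end{equation}
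since otherwise $Z(r,\beta\eta)\geq k+1$. In particular $x=\xi(t,\eta)\leq\gamma_1(t)$ satisfies $w(t,x)>\eta$. Let $\gamma$ be an $\eta$-ridge from $(t,x)$, and let $Y$ be the walk from $(t-s,y)$, where $y=(x-D)_+$.

We claim that $Y$ meets $\gamma$ during $[t,t+s]$ with probability at least $2\beta$. It is enough to prove this for the unfolded walk on $\Z$. If $s<4$, then $D=1$, and $Y_t=x$ with probability at least $\min(1,\lambda s)e^{-8\Lambda}$. Suppose $s\geq4$, so that $2D\leq\sqrt s$. If $\gamma(t+s)\geq x$, consider the event
\[Y_t\in[x,x+D],\qquad Y_{t+s}\in[x-D,x].\]
If $\gamma(t+s)<x$, exchange the two intervals. By \eqref{EqAronson} the event has probability at least $(c/2)^2$. Almost surely $Y$ and $\gamma$ never jump together, so on this event they meet. The claim follows for $c_0$ small.

If $y\geq\gamma_1(t-s)$, the conclusion of the lemma is clear. Otherwise stop $Y$ when it first meets $\gamma_1$ or $\gamma$, or at time $t+s$ if it meets neither. The stopped walk stays to the left of $\gamma_1$. So the final value of the martingale is always at least $-\beta\eta$ by \eqref{EqLeft}, and it exceeds $\eta$ with probability at least $2\beta$. Therefore $w(t-s,y)>2\beta\eta-\beta\eta=\beta\eta$.
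\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSmall}]
We may assume $\|v(0)\|_\infty=1$ and $v(T)\neq0$. Define $R\geq\ln2$ by $e^{-R}=\|w(0,\cdot)\|_\infty/2$, so that $Z(t,\eta)\geq1$ for all $t$ and all $\eta\leq e^{-R}$. For an integer $m\in[1,n+1]$ to be chosen, set
\[\sqrt s=\frac{\tau n}{64m},\qquad\ell=\Big\lceil\frac{256m}\tau\Big\rceil,\qquad T_p=p(\ell+1)s,\qquad\eta_q=\beta^qe^{-R},\]
with $D$ and $\beta$ associated to $s$ as above. Then $\ell D\geq n$ and $T_{4m}\leq T/2$. Since $\sqrt s\geq\tau/128$, we have $\ln(1/\beta)\leq C/\tau$, whence
\begin{equation}\label{EqLevel}
\ln(1/\eta_{2\ell})\leq R+Cm/\tau^2 .
\end{equation}
By Lemma \ref{LemCount}, $Z(T/2,\eta_{2\ell})\leq C\sqrt{R/\tau+m/\tau^3}$, and in any case $Z\leq n+1$. We choose
\[m=\min\Big(n+1,\ \big\lceil C'\big(\sqrt{R/\tau}+\tau^{-3}\big)\big\rceil\Big)\]
with $C'$ large, so that $Z(T/2,\eta_{2\ell})\leq m$.

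For $0\leq p<4m$ and $0\leq q<2\ell$, call $(p,q)$ \emph{good} if $Z(T_{p+1},\eta_{q+1})=Z(T_p,\eta_q)$. Along a diagonal on which $p-q$ is constant, $Z(T_p,\eta_q)$ is non-decreasing with values in $[1,m]$. So each diagonal contains fewer than $m$ bad pairs, and in total there are fewer than $m(4m+2\ell)\leq4m\ell$ of them. Hence, for some $p$, there are $\ell$ good pairs $(p,q_1),\dots,(p,q_\ell)$ with $q_1<\dots<q_\ell$. Set $q_{\ell+1}=2\ell$ and $t_j=T_{p+1}-js$. For $1\leq j\leq\ell$, the interval $[t_j-s,t_j+s]$ lies in $[T_p,T_{p+1}]$, and Lemma \ref{LemFront} yields
\[\xi(t_{j+1},\eta_{q_{j+1}})\leq\xi(t_{j+1},\beta\eta_{q_j})\leq\big(\xi(t_j,\eta_{q_j})-D\big)_+ .\]
Since $\ell D\geq n$, we get $\xi(T_p,\eta_{2\ell})=0$. By \eqref{EqLevel} and the choice of $m$,
\[|v_0(T-T_p)|>\eta_{2\ell}\geq\exp\big(-R-C\sqrt R\,\tau^{-5/2}-C\tau^{-5}\big)\geq\exp\big(-2R-C''\tau^{-5}\big).\qedhere\]
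\end{proof}

\section{Interacting particles on a graph}\label{SectionGraph}

\subsection{Settings}

Consider a connected non-oriented graph with vertices $0,\dots,N$. Each edge $\{i,j\}$ carries a smooth even potential $W_{i,j}$ on $\R^d$ with $\na^2W_{i,j}\geq\lambda_{i,j}>0$. Let $\HH$ be the subspace of $(\R^d)^{N+1}$ defined by $x_0=0$ for the fixed problem, and by $\sum_ix_i=0$ for the centered one. Both processes are of the form \eqref{EqSDE}, with $U$ and $K$ defined on $\HH$ by
\[U(x)=\sum_{\{i,j\}}W_{i,j}(x_i-x_j),\qquad x\cdot Kx=\sum_{\{i,j\}}\lambda_{i,j}|x_i-x_j|^2 ,\]
where the sums run over the edges. Gradients are taken in $\HH$. In the centered problem this amounts to the condition $\sum_i\na_if=0$ of \cite{Monmarche}.

The \emph{chain} \eqref{EqChain} is the case of the edges $\{i-1,i\}$, with $\lambda_{i-1,i}=\lambda$ and
\[\sigma^Tv=(\sigma_0v_0,\sigma_Nv_N),\qquad v\in\HH.\]
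We assume $\sigma_N>0$. We take $\sigma_0=0$ in the fixed problem and, by symmetry, $0\leq\sigma_0\leq\sigma_N$ in the centered one. The smallest eigenvalue of $K$ is respectively
\[\rho=4\lambda\sin^2\frac\pi{4N+2}\qquad\text{and}\qquad\rho=4\lambda\sin^2\frac\pi{2N+2}.\]
Write $\EE(v)=\sum_{i=1}^N|v_i-v_{i-1}|^2$. For $v\in\HH$ and any $i$, the vector $v_i$ is either $v_i-v_0$ or the average of the $v_i-v_j$. Also $|v_i|^2-|v_j|^2\leq2|v|\sqrt{\EE(v)}$ for all $j$, by telescoping. Thus
\begin{equation}\label{EqTrace}
|v_i|^2\leq N\EE(v),\qquad\qquad|v_i|^2\leq\frac{|v|^2}N+2|v|\sqrt{\EE(v)} .
\end{equation}

The following conditions on the chain are used only where stated.

\begin{hyp*}\
\begin{enumerate}[(A)]
\item $|\na^2W_i(r)|\leq\Lambda\big(1+r\cdot\na W_i(r)\big)$ for all $i$ and $r$.
\item $d=1$, $W_i''\leq\Lambda$ and $|W_i'''|\leq M$ for all $i$.
\end{enumerate}
\end{hyp*}

Condition (A) holds for bounded Hessians. It also follows from the standing assumption $|\na^2W|\leq cW$ of \cite{Monmarche}, because $W(r)\leq W(0)+r\cdot\na W(r)$.

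\subsection{Main results}

\begin{thm}\label{ThmGraph}
On any connected graph and for any $\sigma$, we have $\CLS\leq\frac12|\sigma^TK^{-1}\sigma|$.
\end{thm}
\begin{proof}
Solutions of \eqref{EqAdjoint} satisfy $\frac{\dd}{\dd s}|v|^2\leq-2v\cdot Kv$, and $|\sigma^Tv|^2\leq|\sigma^TK^{-1}\sigma|\,v\cdot Kv$. Lemma \ref{LemCriterion} concludes.
\end{proof}

\textbf{Remark:} This is never larger than the bound $|\sigma|^2/(2\rho)$ of \cite{Monmarche}, and hypoellipticity is not needed. In the fixed problem with a unit noise at a single vertex, $|\sigma^TK^{-1}\sigma|$ is the effective resistance between that vertex and $0$ for the conductances $\lambda_{i,j}$.

\begin{thm}\label{ThmOrder}
For the chain, in any dimension, $\CLS\leq(\sigma_0^2+\sigma_N^2)N/(2\lambda)$. Under (A), we also have $\CP\geq cN$, where $c>0$ depends only on $\lambda,\Lambda,d$ and $\sigma_N$.
\end{thm}

\begin{thm}\label{ThmHarmonic}
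For the chain with $d=1$ and any $N\geq1$,
\[\CLS\leq|\Sigma|,\qquad\text{where}\quad\Sigma=\int_0^\infty e^{-tK}\sigma\sigma^Te^{-tK}\dd t .\]
Equality holds when $W_i(r)=\lambda r^2/2$ for all $i$.
\end{thm}

\begin{thm}\label{ThmDecay}
For the chain under (B), there is $C>0$ depending only on $\lambda,\Lambda,M$ and $\sigma_N$ such that, for all $N\geq1$, $t\geq0$, $f\geq0$ with finite entropy, and all probability laws $\nu$ on $\HH$,
\[\Ent_\mu(P_tf)\leq Ce^{-2\rho t}\,\Ent_\mu f,\qquad\qquad\KL(\nu P_t|\mu)\leq Ce^{-2\rho t}\,\KL(\nu|\mu).\]
\end{thm}

\textbf{Remark:} Let $\phi$ be a unit eigenvector of $K$ for $\rho$. For the harmonic chain, $f(x)=e^{\phi\cdot x}$ satisfies $\Ent_\mu(P_tf)=e^{-2\rho t}\Ent_\mu f$. So the rate in Theorem \ref{ThmDecay} is the best possible under (B). In the fixed problem $\phi_i$ is proportional to $\sin\frac{\pi i}{2N+1}$, which gives
\[|\Sigma|\ \geq\ \frac{\sigma_N^2|\phi_N|^2}{2\rho}\ =\ \frac{\sigma_N^2}{2\lambda(2N+1)}\cot^2\frac\pi{4N+2}\ \sim\ \frac8{\pi^2}\,\frac{\sigma_N^2N}{2\lambda}.\]
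For this problem, and in any dimension, the upper bound of Theorem \ref{ThmOrder} is therefore asymptotically within a factor $\pi^2/8$ of the best bound depending only on $\lambda$, $\sigma_N$ and $N$.

\subsection{Chain of particles: the log-Sobolev constant}

\begin{proof}[Proof of Theorem \ref{ThmOrder}]
By \eqref{EqTrace}, $|\sigma^Tv|^2\leq(\sigma_0^2+\sigma_N^2)N\lambda^{-1}\,v\cdot Kv$. The upper bound then follows from Theorem \ref{ThmGraph}.

For the lower bound, let $X$ be stationary and $r_i=X_i-X_{i-1}$. The quantities $r_i\cdot\na W_i(r_i)$ are non-negative. It\^o's formula for $|X|^2$, with localization and Fatou's lemma, gives
\[\E\sum_ir_i\cdot\na W_i(r_i)\leq\tfrac12\mathrm{tr}(\sigma\sigma^T)\leq d\sigma_N^2.\]
Fix a unit vector $e\in\R^d$. Let $\phi_i=\frac iNe$ in the fixed problem and $\phi_i=(\frac{2i}N-1)e$ in the centered one. Then $\phi\in\HH$, $\phi_N=e$, $|\phi|^2\leq2N$ and $|\phi_i-\phi_{i-1}|\leq2/N$. By (A),
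\[\E\big[\phi\cdot\na^2U(X)\phi\big]\leq\frac\kappa N,\qquad\text{where }\kappa=4\Lambda(1+d\sigma_N^2).\]

Let $t=\tau N^2$, $v(s)=J_{t-s,t}^T\phi$ and $y=v-\phi$. Then $y(0)=0$ and
\[\frac{\dd}{\dd s}|y|^2=-2y\cdot H(y+\phi)\leq-y\cdot Hy+\phi\cdot H\phi\leq-\lambda\EE(y)+\phi\cdot H\phi .\]
So both $\sup_{s\leq t}\E|y(s)|^2$ and $\lambda\E\int_0^t\EE(y)\dd s$ are at most $\kappa t/N$. By the second inequality in \eqref{EqTrace}, for every site $i$,
\begin{equation}\label{EqPersist}
\E\int_0^t|y_i|^2\dd s\leq t\big(\kappa\tau+2\kappa\sqrt{\tau/\lambda}\big)\leq\frac t4
\end{equation}
as soon as $\tau\leq\tau_0$, for some $\tau_0=\tau_0(\kappa,\lambda)>0$.

Take $\tau=\tau_0$, and let $F(x)=\phi\cdot x$ and $G=e\cdot B_N(t)/\sqrt t$. Conditionally on $X(0)$ and on the part of the noise orthogonal to $G$, the variable $F(X(t))$ is a Lipschitz function of the standard Gaussian variable $G$. By Gaussian integration by parts, \eqref{EqDuhamel} and \eqref{EqPersist},
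\[\E\big[F(X(t))G\big]=\frac{\sigma_N}{\sqrt t}\,\E\int_0^te\cdot v_N(s)\dd s\geq\frac{\sigma_N}{\sqrt t}\Big(t-\frac t2\Big).\]
Hence $\Var_\mu F\geq\sigma_N^2\tau_0N^2/4$. The Poincar\'e inequality extends to $F$ by truncation, and $|\na F|^2\leq2N$. So $\CP\geq\sigma_N^2\tau_0N/8$.
\end{proof}

\textbf{Remark:} The same function shows that no chain satisfying (A) relaxes faster than on the time scale $N^2$. For $t\leq\tau_0N^2$, the Gaussian Poincar\'e inequality for the noise, \eqref{EqDuhamel} and \eqref{EqPersist} give
\[\Var_\mu F-\Var_\mu(P_tF)=\E\,\Var\big(F(X(t))\,|\,X(0)\big)\leq\E\int_0^t|\sigma^Tv|^2\dd s\leq5\sigma_N^2t .\]
Thus $\Var_\mu(P_tF)\geq\frac12\Var_\mu F$ for $t\leq\tau_0N^2/40$. Since a contraction of the entropy implies the same contraction of the variance by linearization, the entropy cannot be contracted by a factor smaller than $\frac12$ before that time.

\begin{proof}[Proof of Theorem \ref{ThmHarmonic}]
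For $d=1$, equation \eqref{EqAdjoint} is \eqref{EqHeat} with $n=N$ and continuous coefficients $a_i(s)\geq\lambda$, except that in the fixed problem the equation at site $0$ is replaced by $v_0=0$. Set $u_i=\sum_{j\geq i}v_j$. This identifies $\HH$ with the space $\mathcal U$ of sequences $(u_0,\dots,u_{N+1})$ such that $u_{N+1}=0$, and $u_0=u_1$ (fixed problem) or $u_0=0$ (centered problem). With $\Delta u_i=u_{i+1}-2u_i+u_{i-1}$, we have
\[u_i'=a_i(s)\Delta u_i\quad(1\leq i\leq N),\qquad|\sigma^Tv|^2=\sigma_0^2u_1^2+\sigma_N^2u_N^2,\]
and $|v|^2=q(u)$, where $q(u)=\sum_{i=0}^N(u_i-u_{i+1})^2$. The off-diagonal coefficients of this linear system are non-negative, so it obeys the comparison principle.

Let $\psi$ minimize $q$ among the elements of $\mathcal U$ such that $\psi_i\geq|u_i(0)|$ for all $i$. The sequence $(|u_i(0)|)_i$ is admissible, so $q(\psi)\leq|v(0)|^2$. Increasing $\psi_i$ preserves the constraint (in the fixed problem $\psi_0$ moves with $\psi_1$). By minimality, $\Delta\psi_i\leq0$ for $1\leq i\leq N$.

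Let $\bar u$ solve $\bar u_i'=\lambda\Delta\bar u_i$ in $\mathcal U$ with $\bar u(0)=\psi$. Its time derivative solves the same equation and is initially non-positive. So $\Delta\bar u_i\leq0$ at all times, and consequently
\[\bar u_i'=\lambda\Delta\bar u_i\geq a_i(s)\Delta\bar u_i .\]
Comparing $\bar u$ with $u$ and $-u$ gives $|u_i|\leq\bar u_i$. Now $\bar u(s)$ corresponds to $e^{-sK}\bar v$ for some $\bar v\in\HH$ with $|\bar v|^2=q(\psi)$. Therefore
\[\int_0^t|\sigma^Tv|^2\dd s\leq\int_0^\infty|\sigma^Te^{-sK}\bar v|^2\dd s=\bar v\cdot\Sigma\bar v\leq|\Sigma|\,|v(0)|^2,\]
and Lemma \ref{LemCriterion} applies. For the harmonic chain, $\mu$ is the centered Gaussian law with covariance $\Sigma$, whose log-Sobolev constant is $|\Sigma|$.
\end{proof}

\subsection{Chain of particles: decay of the entropy}

From now on (B) holds, and constants depend only on $\lambda,\Lambda,M$ and $\sigma_N$. The linearized equation and its adjoint \eqref{EqAdjoint} are of the form \eqref{EqHeat}, with coefficients $a_i=W_i''(X_i-X_{i-1})$ taken forward or backward in time. In the centered problem $n=N$. In the fixed problem we extend solutions oddly to $\{-N,\dots,N\}$, so that $n=2N$. In both cases $N$ is an endpoint, and Section \ref{SectionHeat} applies.

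The main step is the following reversed local log-Sobolev inequality. Its factor $1/N$ will exactly compensate the order $N$ of $\CLS$.

\begin{prop}\label{PropReverse}
For $T=N^2$, all $f\in\A_+$ and all $x\in\HH$,
\[\frac{|\na P_Tf(x)|^2}{P_Tf(x)}\leq\frac CN\,\Ent_{\delta_xP_T}f .\]
\end{prop}

We compensate a variation of the initial point by a variation of the noise. As in \cite{HM}, we use a regularized control which leaves a small remainder. As in \cite{Lu}, it acts on finitely many Gaussian components of the noise. We then iterate over shrinking time intervals, in the manner of \cite{LR}.

\begin{lem}\label{LemStep}
Let $\tau\in(0,1]$, $T=\tau N^2$ and $x,z\in\HH$. There are $z'\in\HH$ and $\delta\in\R$, measurable functions of $x$, $z$ and the noise on $[0,T]$, such that for all $g\in\A$,
\[z\cdot\na P_Tg(x)=\E_x\big[z'\cdot\na g(X(T))\big]+N^{-1/2}\,\E_x\big[g(X(T))\,\delta\big],\]
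and such that $|z'|\leq e^{-1/\tau^5}|z|$, $\E\delta=0$ and $\|\delta\|_{L^p}\leq e^{C/\tau^5}\sqrt p\,|z|$ for all $p\geq2$.
\end{lem}
\begin{proof}
Divide $[0,T]$ into $k\geq8$ intervals $I_1,\dots,I_k$ of length $b=T/k$. Let $G_j$ be the increment of $B_N$ on $I_j$ divided by $\sqrt b$. Then $G=(G_1,\dots,G_k)$ is a standard Gaussian vector, independent of $B_0$ and of the Brownian bridges of $B_N$ on the $I_j$'s. We condition on the latter, and regard $X$ as a smooth function of $G$. Write $\partial_j=\partial/\partial G_j$, and
\[J=J_{0,T},\qquad A=N^{-1/2}\,\frac{\partial X(T)}{\partial G}:\R^k\to\HH .\]

\emph{Step 1: the operators $J$, $A$, $\partial_jJ$ and $\partial_jA$ have norms at most $C$.} Let $\pi\in\HH$ be the orthogonal projection of the last basis vector, so that $\|\pi\|_1\leq2$. By Duhamel's formula and \eqref{EqSmoothing}, for $t\leq T$,
\[\|\partial_jX(t)\|_\infty\leq\frac{\sigma_N}{\sqrt b}\int_{I_j\cap[0,t]}\|J_{s,t}\pi\|_\infty\dd s\leq\frac C{\sqrt b}\int_{I_j\cap[0,t]}\frac{\dd s}{\sqrt{t-s}}\leq C .\]
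Since $|W_i'''|\leq M$, it follows that $|\partial_ja_i(t)|\leq C$.

For fixed $z\in\HH$ and $h\in\R^k$, let $\tilde h=\sum_jh_jb^{-1/2}\mathbf 1_{I_j}$, and let $y$ solve
\[y'=-\na^2U(X)y+\sigma_N\tilde h\pi,\qquad y(0)=z.\]
Then $y(T)=Jz+\sqrt NAh$. By \eqref{EqTrace},
\[\frac{\dd}{\dd t}|y|^2\leq-2\lambda\EE(y)+2\sigma_N|\tilde h|\sqrt{N\EE(y)}\leq-\lambda\EE(y)+\frac{\sigma_N^2N}\lambda\tilde h^2 .\]
Differentiating the equation in $G_j$, we get $\partial_jy(0)=0$ and
\[\frac{\dd}{\dd t}|\partial_jy|^2\leq-2\lambda\EE(\partial_jy)+C\sqrt{\EE(y)\EE(\partial_jy)}\leq C\EE(y).\]
Together these give $|y(T)|^2+|\partial_jy(T)|^2\leq C(|z|^2+N|h|^2)$, which is the claim.

\emph{Step 2: $A$ dominates $J$ up to a small error.} Let $\phi\in\HH$ with $|\phi|=1$, and $v(s)=J_{T-s,T}^T\phi$. By \eqref{EqSmoothing},
\[V:=\|v(T/2)\|_\infty\leq C\tau^{-1/4}N^{-1/2}.\]
Theorem \ref{ThmSmall}, applied on $[T/2,T]$, provides $t_*\in[3T/4,T]$ such that
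\[|J^T\phi|^2\leq2N\|v(T)\|_\infty^2\leq e^{C/\tau^5}NV|v_N(t_*)| .\]
An interval $I_j$ containing $t_*$ lies in $[5T/8,T]$. By \eqref{EqNash}, applied from time $T/2$, the oscillation of $v_N$ on $I_j$ is at most $CVk^{-\alpha}$. By \eqref{EqDuhamel}, the average of $v_N$ on $I_j$ is a coordinate of $A^T\phi$ multiplied by $\sigma_N^{-1}\sqrt{N/b}=\sigma_N^{-1}\sqrt{k/(\tau N)}$. The powers of $N$ cancel, and we obtain
\[|J^T\phi|^2\leq\varepsilon^{-1}\big(\sqrt k\,|A^T\phi|+k^{-\alpha}\big),\qquad\varepsilon=e^{-C_1/\tau^5},\]
where $C_1\geq3$ does not depend on $k$. Now choose $k=\lceil\varepsilon^{-4/\alpha}\rceil$ and set $\omega=k\varepsilon^{-6}$. By Young's inequality,
\[|J^T\phi|^2\leq\frac{\varepsilon^2}2+\frac k{2\varepsilon^4}|A^T\phi|^2+\varepsilon^3\leq\varepsilon^2\big(1+\omega|A^T\phi|^2\big).\]
In other words $JJ^T\leq\varepsilon^2Q$, where $Q=I+\omega AA^T\geq I$.

\emph{Step 3: integration by parts.} Set
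\[z'=Q^{-1}Jz,\qquad h=\omega A^Tz',\qquad\delta=\sum_{j=1}^k\big(h_jG_j-\partial_jh_j\big).\]
Then $Jz=z'+Ah$, and $|z'|\leq|Q^{-1/2}Jz|\leq\varepsilon|z|$ by Step 2. By Step 1, $|h|$ and the $|\partial_jh|$ are at most $C\omega^2|z|$. We have
\[Jz\cdot\na g(X(T))=z'\cdot\na g(X(T))+N^{-1/2}\sum_jh_j\,\partial_j\big[g(X(T))\big].\]
Taking expectations and integrating by parts in $G$ gives the identity of the lemma, and $\E\delta=0$ in the same way. Finally $|\delta|\leq C\omega^2(|G|+k)|z|$. The $L^p$ norm of $|G|$ is at most $\sqrt{kp}$, and both $k$ and $\omega$ are at most $e^{C/\tau^5}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropReverse}]
For $l\geq1$ let $\tau_l=\frac1{l(l+1)}$ and $t_l=(\tau_1+\dots+\tau_l)N^2$, so that $t_l$ increases from $t_0=0$ to $T$. Let $z_0$ be a unit vector. Apply Lemma \ref{LemStep} successively on the intervals $[t_{l-1},t_l]$, conditionally on the past, with the data $X(t_{l-1})$, $z_{l-1}$ and $g=P_{T-t_l}f$. Call $(z_l,\delta_l)$ the resulting pair. By the Markov property,
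\[z_0\cdot\na P_Tf(x)=\E_x\big[z_l\cdot\na P_{T-t_l}f(X(t_l))\big]+N^{-1/2}\,\E_x\Big[f(X(T))\sum_{j\leq l}\delta_j\Big].\]
Moreover $\E\delta_l=0$, and
\[|z_l|\leq\exp\Big(-\sum_{j\leq l}j^{10}\Big),\qquad\|\delta_l\|_{L^p}\leq\sqrt p\,\exp\Big(Cl^{10}-\sum_{j<l}j^{10}\Big).\]
The last bound is summable in $l$. So $\Xi=\sum_l\delta_l$ is centered and $\|\Xi\|_{L^p}\leq C\sqrt p$ for all $p\geq2$. This implies $\E e^{\theta\Xi}\leq e^{C\theta^2}$ for all $\theta\in\R$. Since $z_l\to0$ and $\na P_{T-t_l}f$ is uniformly bounded,
\[\sqrt N\,z_0\cdot\na P_Tf(x)=\E_x\big[f(X(T))\,\Xi\big].\]
By the variational formula for the entropy, the right-hand side is at most
\[\theta^{-1}\Ent_{\delta_xP_T}f+C\theta P_Tf(x)\]
for every $\theta>0$. It remains to optimize in $\theta$ and $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDecay}]
Let $T=N^2$, and note that $\rho T\leq\pi^2\lambda$. Both entropies are non-increasing in time, so it is enough to bound them at the times $T+t$ with $t\geq0$.

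Let $f\in\A_+$. Using Theorem \ref{ThmOrder}, then \eqref{EqContract}, then Proposition \ref{PropReverse},
\begin{align*}
\Ent_\mu(P_{T+t}f)&\leq CNe^{-2\rho t}\int\frac{|\na P_Tf|^2}{P_Tf}\dd\mu\\
&\leq Ce^{-2\rho t}\int\Ent_{\delta_xP_T}f\ \mu(\dd x)=Ce^{-2\rho t}\big(\Ent_\mu f-\Ent_\mu(P_Tf)\big).
\end{align*}
Any $f\geq0$ with finite entropy is a limit in $L^1(\mu)$ of functions of $\A_+$ whose entropies converge to that of $f$. Since $P_t$ contracts $L^1(\mu)$ and the entropy is lower semicontinuous, the first inequality of the theorem follows.

For the second one, we derive a log-Harnack inequality by the usual interpolation (see \cite{Wang}). Let $g\in\A$, $x_s=x+s(y-x)$ and $\psi(s)=s^{-1}\ln P_Te^{sg}(x_s)$ for $s\in(0,1]$. Write $S=\Ent_{\delta_{x_s}P_T}(e^{sg})/P_Te^{sg}(x_s)$. By Proposition \ref{PropReverse},
\[\psi'(s)\geq\frac S{s^2}-\frac{|x-y|}s\sqrt{\frac{CS}N}\geq-\frac C{4N}|x-y|^2 .\]
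Since $\psi(0^+)=P_Tg(x)$, this gives $P_Tg(x)\leq\ln P_Te^g(y)+C|x-y|^2/N$. Integrate against an optimal coupling of $\nu P_t$ and $\mu$, apply Jensen's inequality, and take the supremum over $g$. With \eqref{EqContract}, we get
\[\KL(\nu P_{T+t}|\mu)\leq\frac CN\mathcal W_2^2(\nu P_t,\mu)\leq\frac CNe^{-2\rho t}\,\mathcal W_2^2(\nu,\mu).\]
The Otto-Villani theorem \cite{OV,Gozlan} states that $\mathcal W_2^2(\nu,\mu)\leq2\CLS\KL(\nu|\mu)$, and $\CLS\leq CN$ by Theorem \ref{ThmOrder}.
\end{proof}

\end{document}
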